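\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\resq}{\overline{\mathcal U}_q(sl_2)}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Realization of colored Alexander invariants]{Realization of colored Alexander invariants and logarithmic invariants by knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Seifert's realization theorem for the colored Alexander invariant of any odd order $p\ge5$. Every symmetric Laurent polynomial over $\ZZ[e^{2\pi\sqrt{-1}/p}]$ that is congruent to $1$ modulo a fixed integer multiple of $1+x+\dots+x^{p-1}$ is the invariant of a knot. The result also holds relative to a given knot whose colored Jones invariants at this root of unity are non-zero, and for finitely many $p$ at once. In particular, the logarithmic invariants and the Kashaev invariants can be prescribed independently within a congruence class.
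\end{abstract}

\maketitle

\section{Introduction}
Seifert \cite{S} showed that every symmetric integral Laurent polynomial with value $1$ at $1$ is the Alexander polynomial of a knot. The Alexander polynomial is the case $p=2$ of the colored Alexander invariants $A_K^p(x)$ of Akutsu, Deguchi and Ohtsuki \cite{ADO}. This paper asks which polynomials occur for larger $p$, where there is no formula in terms of a Seifert matrix.

Put $\zeta=\exp(2\pi\sqrt{-1}/p)$. The values of $A^p_K$ at $\zeta,\dots,\zeta^{p-1}$ are the colored Jones invariants of the semisimple Reshetikhin--Turaev theory. The value at $1$ is the Kashaev invariant \cite{MM}. Murakami and Nagatomo \cite{MN} identified the derivatives at the points $\zeta^s$ with their logarithmic invariants, which come from the radical of the center of the restricted quantum group $\resq$. So a basic part of the question is how far the semisimple invariants constrain the non-semisimple ones.

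We show that, near a given knot, there is no constraint beyond a congruence. Let $p\ge5$ be odd and let $K$ be a knot with $A^p_K(\zeta^s)\ne0$ for $0<s<p$. This condition holds for the unknot, and for every knot if $p$ is a prime power. Then there is an integer $m>0$ such that \emph{every} symmetric Laurent polynomial $f$ over $\ZZ[\zeta]$, of any degree, with
$$
f\equiv A_K^p \pmod m,\qquad f(\zeta^s)=A_K^p(\zeta^s)\quad(0<s<p)
$$
is the colored Alexander invariant of a knot. One can prescribe such polynomials for finitely many $p$ independently, and keep the Alexander polynomial fixed. For example, the Kashaev invariants of orders $5,7,\dots,2n+1$ of knots with trivial Alexander polynomial take all tuples of values that are congruent to $1$ modulo a suitable integer.

Earlier work gives relations and restrictions. The invariant $A^p_K$ is determined by the colored Jones polynomials at generic $q$ \cite{W}, and so are the logarithmic invariants \cite{M}. The top coefficient of $A^p_K$ is restricted for fibered knots \cite{LV}, and $A^p_K$ is known for double twist knots \cite{BH}. We know of no earlier realization theorem for $p>2$. Some congruence is needed in our statement, because for prime $p$ the factorization in \cite{W} gives $A_K^p\equiv\Delta_K^{\,p-1}$ modulo $1-\zeta$. We do not find the best $m$, we do not determine the possible semisimple values $A^p_K(\zeta^s)$, and we do not treat $p=3$ or even $p$.

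The difficulty is to \emph{add} invariants, since the connected sum only multiplies them. The radical makes this possible. Its elements have square zero, so that $(1+n)(1+n')=1+n+n'$. We first realize a full lattice of such elements by knots. From them we build tangles whose effects on $A^p_K$ add with no cross terms. We use the infinite order of the twist, which is familiar from non-semisimple TQFT \cite{BCGP}, and Habiro's formula for the Borromean rings \cite{H}. The use of transvections with vanishing pairing is borrowed from the study of the Burau representation \cite{B}, \cite{V}.

Section 2 collects the known facts that we need. Section 3 describes the operators on a pair of oppositely oriented strands. The logarithmic invariants are realized in Section 4 (Theorem \ref{th:log}) and the colored Alexander invariants in Section 5 (Theorem \ref{th:main}).

\section{Quantum invariants at a root of unity}
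\subsection{Notation}
Let $p=2d+1\ge5$, $q=\exp(\pi\sqrt{-1}/p)$ and $\zeta=q^2$. Put $R=\ZZ[\zeta]=\ZZ[q]$, $k=\QQ(\zeta)$, and
$$
\{n\}=q^n-q^{-n},\quad \{n\}!=\{n\}\cdots\{1\},\quad [n]=\{n\}/\{1\},\quad \beta_n=q^n+q^{-n}.
$$
Symmetric Laurent polynomials in $x$ are polynomials in $u=x+x^{-1}$. We put
$$
\sigma_j=\prod_{i=1}^j(u-\zeta^i-\zeta^{-i}),\qquad
\delta=\sigma_d=x^{-d}(1+x+\dots+x^{p-1}).
$$
Then $\sigma_j\,\sigma_{p-1-j}=\delta^2$ for $0\le j\le p-1$.

\subsection{Modules}
We work in the ribbon category of weight modules of the unrolled quantum group, and refer to \cite{CGP} for the following facts. For $\lambda\in\CC$ let $X(\lambda)$ be the $p$-dimensional module of highest weight $\lambda-1$. The Casimir element $C$, suitably normalized, and the twist act on $X(\lambda)$ by the scalars
\begin{equation}\label{e:scalars}
q^\lambda+q^{-\lambda}\qquad\text{and}\qquad q^{((\lambda-p)^2-(p-1)^2)/2}.
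\end{equation}
For $\lambda\notin\ZZ$ the module $X(\lambda)$ is simple of quantum dimension $0$, and $X(\lambda)^*\cong X(2p-\lambda)$. If $\lambda,\mu,\lambda+\mu\notin\ZZ$, then
\begin{equation}\label{e:fusion}
X(\lambda)\otimes X(\mu)\cong\bigoplus_{i=0}^{p-1}X(\lambda+\mu-1-2i).
\end{equation}
For $1\le n\le p$ let $L_n$ be the $n$-dimensional simple module of highest weight $n-1$. On it $C=\beta_n$, and for odd $n$ the twist is $\zeta^{(n^2-1)/4}$. We include a factor $-1$ for each closed component colored by $L_2$. With this convention a $0$-framed ring colored by $L_2$ acts as $C$ on the strands that it encircles. A ring colored by $L_3$ acts as $C^2-1$.

\subsection{Knot invariants}
We identify knots with connected $(1,1)$-tangles. They have framing $0$ unless they are called framed. A knot $K$ acts on $X(\lambda)$ by the scalar $A_K=A^p_K$, evaluated at $x=q^{2\lambda}$. It is known that $A_K\in R[u]$ \cite{W}, \cite{MW}, and that
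$$
A_K|_{x=\zeta^n}=J_n(K;\zeta)\qquad(1\le n\le p),
$$
where $J_n$ is the $n$-dimensional colored Jones polynomial, normalized to be $1$ for the unknot. As $J_1=1$, these values are congruent to $1$ modulo $1-\zeta$. Hence they are non-zero if $p$ is a prime power.

The universal invariant of $K$ in the center of $\resq$ has coefficients $a_s(K)$ $(0\le s\le p)$ at the idempotents and $b_s^\pm(K)$ $(0<s<p)$ at the basis of the radical. For framing $0$, the theorem in \cite[\S5]{MN} reads
\begin{equation}\label{e:MN}
a_s(K)=A_K|_{x=\zeta^s},\qquad
b_s^\pm(K)=2\{1\}^2\beta_s\,\frac{dA_K}{du}\Big|_{x=\zeta^s}.
\end{equation}
Thus $a_{p-s}=a_s$ and $b^\pm_{p-s}=-b_s^\pm$, and it is enough to consider odd $s$.

\subsection{Torus knots}
\begin{lemma}\label{l:torus}
Let $T$ be the $(r,s)$ torus knot, and assume that $p$ divides $s$. Then
$$
J_n(T;\zeta)=\frac{[rn]}{[r][n]}\quad(n<p\text{ odd}),\qquad
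J_p(T;\zeta)=(-1)^{r+1}\frac r{[r]}+\frac sp\,\rho_r,
$$
where $\rho_r\in R$ does not depend on $s$.
\end{lemma}
\begin{proof}
With the suitable chirality, Morton's formula \cite{Mo} is
$$
J_n(T;t)=\frac{t^{-rs(n^2-1)/4}}{t^{n/2}-t^{-n/2}}
\sum_{i=-(n-1)/2}^{(n-1)/2}t^{rsi^2+ri}\bigl(t^{si+1/2}-t^{-si-1/2}\bigr).
$$
For odd $n$ and $t^{1/2}=q$ the sum is $\{1\}\sum_i\zeta^{ri}=\{1\}\{rn\}/\{r\}$. This gives the first formula. For $n=p$ we apply l'H\^opital's rule in $\log t$. The derivative of the denominator is $-p$. The derivative of the sum is $r\{1\}\sum_i i\zeta^{ri}$ plus $s$ times an element of $R$ independent of $s$. Finally $\sum_i i\zeta^{ri}=(-1)^rp/\{r\}$.
\end{proof}

\section{Operators on a band}
\subsection{The algebra of a band}
From now on $\lambda$ is an irrational real number, $x=q^{2\lambda}$ and $V=X(\lambda)$. The knots that we construct will not depend on $\lambda$, so equalities of their invariants are identities of polynomials. A \emph{band} is a pair of parallel strands with opposite orientations. It carries $W=V\otimes V^*$ or $W'=V^*\otimes V$.

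Following Habiro \cite{H}, put $P_j=\prod_{i=0}^{j-1}(t-\beta_{2i+1})\in R[t]$. Since $\beta_{2p-n}=\beta_n$ and $\beta_p=-2$, we have
\begin{equation}\label{e:P}
P_p=P_{j+1}\,P_{p-1-j}\quad(0\le j\le p-1),\qquad P_p=(t+2)\,P_d^2 .
\end{equation}
So $P_p$ has the double roots $\beta_1,\beta_3,\dots,\beta_{p-2}$ and the simple root $-2$. Let
$$
\cE=k[t]/(P_p),\qquad \cE_R=R[t]/(P_p).
$$
An element of $\cE$ is determined by its values at the roots and its derivatives at the double roots. We write it as $z=\sum_{j=0}^{p-1}z_jP_j$. By Newton interpolation, the coordinate $z_j$ is the sum of the finite residues of $z/P_{j+1}$. The element $t^2-2$ generates $\cE$, because it separates the roots and its derivative does not vanish there.

We need two ideals of $\cE$:
$$
\cI=\bigoplus_{j\ge d}kP_j,\qquad \cN=\bigoplus_{j>d}kP_j .
$$
The ideal $\cI$ consists of the elements vanishing at the double roots, and $\cN$ is the radical. By \eqref{e:P}, $\cI\,\cN=0$. We put $\cI_R=\cI\cap\cE_R$. Let $e_p\in\cI$ be the idempotent with $e_p(-2)=1$. The residue formula shows that all its coordinates with $j\ge d$ are non-zero. Finally we put
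\begin{equation}\label{e:Lambda}
\Lambda_1=\frac{P_p}{t-\beta_1}=P_{p-1},\qquad
\Lambda_3=\frac{P_p}{t-\beta_3}=P_{p-1}+(\beta_3-\beta_1)P_{p-2}.
\end{equation}
Both lie in $\cN$.

\begin{lemma}\label{l:band}
The algebra $\cE$ acts on $W$ and on $W'$ by $t\mapsto C$. Tying a knot $K$ with framing $f$ in a band acts as
$$
z(K)=\theta^f\,A_K|_{u=t^2-2}\in\cE,
$$
where $\theta\in\cE$ is given, for odd $n$, by
$$
\theta(\beta_n)=\zeta^{(n^2-1)/4}\quad(n\le p),\qquad
\frac{d\theta}{dt}(\beta_n)=\frac{n-p}{\{n\}}\,\theta(\beta_n)\quad(n<p).
$$
\end{lemma}
\begin{proof}
For small $\varepsilon\ne0$, the module $X(\lambda+\varepsilon)\otimes V^*$ is the sum of the $X(n+\varepsilon)$ with $n=1,3,\dots,2p-1$. On it, $\prod_n(C-q^{n+\varepsilon}-q^{-n-\varepsilon})=0$, a knot with framing $0$ acts as $A_K|_{u=C^2-2}$, and the twist is the polynomial in $C$ that interpolates the values \eqref{e:scalars}. Let $\varepsilon\to0$. The eigenvalues of $C$ for $n$ and $2p-n$ collide. The corresponding difference quotient of the twist tends to
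$$
\zeta^{(n^2-1)/4}\,\frac{2\sqrt{-1}\,(n-p)}{-4\sin(\pi n/p)}=\zeta^{(n^2-1)/4}\,\frac{n-p}{\{n\}} .
$$
Hence the interpolating polynomials converge to $\theta$. All the operators are continuous in $\varepsilon$, so the claims for $W$ follow. The same argument applies to $W'$.
\end{proof}
Note that $z(K)(\beta_1)=1$ and $z(K\#K')=z(K)z(K')$. Tying a framed knot in a band of another knot does not change the framing of the latter, because the two strands have opposite orientations.

\subsection{A pairing}
Let
$$
v:\CC\to W,\qquad w:W\to\CC,\qquad v':\CC\to W',\qquad w':W'\to\CC
$$
be the cups and caps. We have $wv=0$ and $wz=z(\beta_1)w$ for $z\in\cE$. Put $\iota=1\otimes v':V\to V\otimes V^*\otimes V$. For $y,z\in\cE\otimes_k\CC$ define a scalar by
\begin{equation}\label{e:pairing}
\langle y,z\rangle\,1_V=(w\otimes1)(1\otimes y)(z\otimes1)\,\iota .
\end{equation}
If $y$ and $z$ come from framed knots, this is the invariant of a knot with framing $0$. For powers of $\theta$ that knot is a double twist knot, and the next lemma is then a formula of \cite{BH}.

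\begin{lemma}\label{l:pairing}
With $c_j=(-1)^j(\{j\}!)^2$, we have
$\displaystyle\langle y,z\rangle=\sum_{j=0}^{p-1}c_j\,y_j\,z_j\,\sigma_j$.
\end{lemma}
\begin{proof}
Represent $y$ and $z$ by two rings, colored by polynomials in $L_2$. Together with the closure of the $V$-colored strand they form the Borromean rings. The Kauffman skein relation rewrites the two colored rings as a polynomial in the meridian of that strand, and this polynomial is the specialization of the one for generic $q$. For the colors $P_i$ and $P_j$, Habiro's formula \cite[\S14]{H} says that it is $0$ if $i\ne j$, and $c_j\prod_{l=1}^j(C^2-\beta_l^2)$ if $i=j$. On $V$ we have $C^2=u+2$, so the product is $\sigma_j$.
\end{proof}
The pairing is therefore non-degenerate. By \eqref{e:fusion}, $\dim\End(W)=\dim\End(V\otimes V)=p$. Hence $\End(W)=\cE\otimes_k\CC$, and every morphism $V\to W\otimes V$ equals $(z\otimes1)\iota$ for a unique $z\in\cE\otimes_k\CC$.

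\subsection{Cutting a band}
\begin{lemma}\label{l:cut}
There is a scalar $\kappa$ with $\kappa^2=c_{p-1}\delta^2$ such that $\Lambda_1=\kappa\,vw$ on $W$. For $y\in\cE$ and $0\le l\le p-1$ we have
\begin{align}
(w\otimes1)(1\otimes y)(v\otimes1)&=\kappa\,y_{p-1}\,1_V,\label{e:trace}\\
(1\otimes P_{p-1-l})(v\otimes1)&=\frac{\kappa}{c_l\sigma_l}\,(P_l\otimes1)\,\iota .\label{e:rot}
\end{align}
\end{lemma}
\begin{proof}
The non-zero endomorphism $vw$ is annihilated by $t-\beta_1$, so $\Lambda_1=\kappa\,vw$ for some $\kappa\ne0$. Conjugating by the braiding gives $\Lambda_1=\kappa\,v'w'$ on $W'$. The zigzag identities now give $\kappa^2=\langle\Lambda_1,\Lambda_1\rangle=c_{p-1}\delta^2$.

Since $v\otimes1=(vw\otimes1)\iota$, the left side of \eqref{e:trace} is $\langle y,\Lambda_1\rangle/\kappa=\kappa\,y_{p-1}$. To prove \eqref{e:rot}, compose both sides with $(w\otimes1)(1\otimes P_i)$. The product $P_iP_{p-1-l}$ has degree less than $p-1$ if $i<l$, is monic of degree $p-1$ if $i=l$, and vanishes in $\cE$ if $i>l$, by \eqref{e:P}. So both sides give $\kappa$ for $i=l$ and $0$ otherwise. The non-degeneracy of the pairing finishes the proof.
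\end{proof}

\section{Realization of logarithmic invariants}
\subsection{Statement}
Fix a finite set $\Pi$ of odd integers $\ge5$, which we call levels, and let $M$ be their product. A superscript $\Pi$ denotes the product over all levels, as in $\cE^\Pi$. A framed knot $K$ defines $z(K)\in\cE^\Pi$. Let $\cZ$ be the monoid of all these elements.

\begin{theorem}\label{th:log}
There is an integer $m_0\ge2$ such that, for every $h\in m_0\,\cI_R^\Pi$, some knot $K$ with framing $0$ has $z(K)=1+h$.
\end{theorem}

By \eqref{e:MN}, such a knot has $a_s(K)=1$ for $0<s<p$, and
$$
a_p(K)=1+h(-2),\qquad b_n^\pm(K)=\{1\}^2\,\frac{dh}{dt}(\beta_n)\quad(n=1,3,\dots,p-2).
$$
The numbers $h(-2)$ and $\frac{dh}{dt}(\beta_n)$ are coordinates on $\cI$. So $a_p-1$ and the $b_n^\pm$ take arbitrary values in $mR$ for some integer $m$, independently for all odd $n<p$ and all $p\in\Pi$, subject only to $b_n^+=b_n^-$.

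\subsection{Two operations}
The first operation is a change of framing. Put $\nu=\theta^M-1$. By Lemma \ref{l:band}, $\nu\in\cN^\Pi$, and at each level
$$
\frac{d\nu}{dt}(\beta_n)=\frac{M(n-p)}{\{n\}}\qquad(n=1,3,\dots,p-2).
$$
These numbers are positive multiples of $\sqrt{-1}$. The residue of $\nu/P_p$ at $\beta_n$ is this derivative divided by the positive number $(\beta_n+2)\frac{dP_d}{dt}(\beta_n)^2$, and there is no residue at $-2$. Therefore
\begin{equation}\label{e:nu}
\nu_{p-1}\ne0 .
\end{equation}
Since $\cI\,\cN=0$, adding $iM$ to the framing changes $1+h$ into $1+h+i\nu$, for all $h\in\cI^\Pi$ and $i\in\ZZ$.

The second operation is the satellite construction \eqref{e:pairing}. For $y\in\cE$ define a $k$-linear map
$$
B_y:\cI\to\cI,\qquad B_y(h)=\sum_{j\ge d}c_j\,y_j\,h_j\,\hat\sigma_j,
\qquad \hat\sigma_j=\sigma_j|_{u=t^2-2}.
$$
The elements $\hat\sigma_d,\dots,\hat\sigma_{p-1}$ vanish at the double roots, and they form a basis of $\cI$ because $t^2-2$ generates $\cE$. Moreover $\hat\sigma_{p-1}=p^2e_p$. For $y\in\cE^\Pi$ we define $B_y$ on $\cI^\Pi$ level by level. By Lemma \ref{l:pairing},
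$$
y\in\cZ,\ \ 1+h\in\cZ,\ \ h\in\cI^\Pi\quad\Longrightarrow\quad 1+B_y(h)\in\cZ,
$$
and the resulting knot has framing $0$. We call $y$ \emph{regular} if $y_j\ne0$ for all $j\ge d$ at every level. This means that $B_y$ is invertible.

\subsection{Linear combinations of knots}
Let $\cZ_0$ be the submonoid of $\cZ$ given by $z(-2)\ne0$ at every level. Its $\QQ$-span $\cA$ is an algebra containing $\theta$ and $\nu$. For a level $p$, let $\cA_p\subset\cE$ be the $k$-span of the projection of $\cA$.

\begin{lemma}\label{l:span}
For each $p\in\Pi$ the following hold.
\begin{enumerate}
\item $\cA_p+\cI=\cE$ and $\cN\subset\cA_p$.
\item $\cA$ contains $k\Lambda_3$, regarded as zero at the other levels.
\item $\cA_p=\cE$, and $\cA$ lies in the $\QQ$-span of the regular elements of $\cZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{l:torus}, there is an odd multiple $s$ of $M$ for which the $(2,s)$ and $(4,s)$ torus knots give elements $\tau_2,\tau_4\in\cZ_0$. At the double roots,
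\begin{equation}\label{e:tau}
\tau_2(\beta_n)=\frac{\beta_n}{\beta_1},\qquad
\tau_4(\beta_n)=\frac{\beta_n}{\beta_1}\cdot\frac{\beta_n^2-2}{\beta_1^2-2}.
\end{equation}

(1) The values $\tau_2(\beta_n)$ are distinct, so the powers of $\tau_2$ span $\cE/\cI$. The derivatives of $\nu$ at the double roots are non-zero, so the elements $\tau_2^i\nu$ span $\cN$.

(2) Consider triples consisting of a level $p'$, an odd $n<p'$, and a complex embedding $\phi$ of the field of level $p'$. Evaluation at $\beta_n$ followed by $\phi$ gives a homomorphism $\chi:\cA\to\CC$. We claim that no other triple gives the same $\chi$ as $(p,3,\mathrm{id})$. Put $a=\chi(\tau_2)$ and $b=\phi(\beta_1^2)$. By \eqref{e:tau},
$$
\chi(\tau_4)=a\,\frac{a^2b-2}{b-2}.
$$
For $(p,3,\mathrm{id})$ we have $0<|a|<1$, so this equation determines $b$. Hence a triple with the same $\chi$ has $b=2+\zeta+\zeta^{-1}$. It follows that $p'=p$ and that $\phi$ is the identity or the complex conjugation. Then the value of $a$ gives $n=3$, and $\theta(\beta_3)=\zeta^2\ne\zeta^{-2}$ gives $\phi=\mathrm{id}$.

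By Galois conjugation the same holds for every $(p,3,\phi)$. Now map $\cA$ to the product of fields $(\cE/\cI)^\Pi$. The complexification of the image is an algebra of functions on the set of triples, and it contains the indicator function of each $(p,3,\phi)$. So the image contains the factor $k$ indexed by $(p,3)$. Multiplication by $\nu$ kills $\cI^\Pi$ and takes this factor onto $k\Lambda_3$.

(3) By \eqref{e:nu}, the linear form $y\mapsto B_y(\nu)(-2)$ on $\cE$ is non-zero at $\Lambda_1$, and $\Lambda_1\in\cA_p$ by (1). So there is $y\in\cZ$ such that $h^{(p)}=B_y(\nu)$ does not vanish at $-2$ at level $p$. For every integer $i$, both $1+ih^{(p)}$ and $1-ih^{(p)}$ lie in $\cZ$. Hence
$$
g(i)=\prod_{p\in\Pi}\bigl(1-i^2(h^{(p)})^2\bigr)\in\cZ .
$$
For $h\in\cI$ we have $h^2=h(-2)^2e_p$. So at each level $g(i)=1+Q(i)e_p$, where $Q$ is a non-constant polynomial with $Q(0)=0$. For large $i$ this shows that $g(i)\in\cZ_0$ and $e_p\in\cA_p$. With (1) we get $\cA_p=\cE$.

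Let $z\in\cZ_0$. At each level $z\,g(i)=z+z(-2)Q(i)e_p$, so $z\,g(i)$ is regular for all large $i$. It is a polynomial in $i$ with value $z$ at $0$. By Lagrange interpolation, $z$ is a rational combination of these regular elements.
\end{proof}

\subsection{Proof of Theorem \ref{th:log}}
Call a subgroup $L\subset\cI^\Pi$ \emph{realized} if $1+L\subset\cZ$. If $L$ is realized, then so are $L+\ZZ\nu$ and $B_y(L)$ for $y\in\cZ$. Choose a realized $L$ of maximal rank. Let $\omega$ run over all compositions, including the empty one, of maps $B_y$ with $y\in\cZ$ regular. Each $\omega(L)$ is realized and has maximal rank, so $\nu\in\omega(\QQ L)$. Thus
$$
U=\bigcap_\omega\omega(\QQ L)
$$
contains $\nu$. For regular $y\in\cZ$ we have $B_y(U)\supset U$, and so $B_y(U)=U$ by dimension. By Lemma \ref{l:span}(3), $U$ is stable under $B_y$ for all $y\in\cA$. We show that $U=\cI^\Pi$.

Fix a level $p$. Suppose that a $k$-subspace of $\cI$ is stable under these $B_y$ and contains some $h$ with $h_{p-1}\ne0$. We claim that it is $\cI$. It is stable under $B_{P_j}$ for all $j$, because $\cA_p=\cE$. Applying $B_{P_{p-1}}$ to $h$ gives a non-zero multiple of $e_p$. Applying $B_{P_j}$ to $e_p$ gives a non-zero multiple of $\hat\sigma_j$ for each $j\ge d$. This proves the claim.

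By \eqref{e:nu} and the claim, the projection of $U$ spans $\cI$ over $k$. By Lemma \ref{l:span}(2), $U$ contains $B_{c\Lambda_3}(U)$ for all $c\in k$. Hence $U$ contains $B_{\Lambda_3}(\cI)$, regarded as zero at the other levels. By \eqref{e:Lambda} this space contains $ke_p$. Now apply the claim to the largest $k$-subspace of $U\cap\cI$. We obtain $\cI\subset U$.

Therefore $L$ has full rank. For a regular $y\in\cZ$, the group $B_y(L)$ also has full rank and is realized by knots with framing $0$. It contains $m_0\cI_R^\Pi$ for some $m_0\ge2$. \hfill$\square$

\section{Realization of colored Alexander invariants}
\subsection{Statement}
\begin{theorem}\label{th:main}
Let $\Pi$ be a finite set of odd integers $\ge5$, and write $\zeta_p=\exp(2\pi\sqrt{-1}/p)$. Let $K$ be a knot with $J_n(K;\zeta_p)\ne0$ for all $p\in\Pi$ and $0<n<p$. Then there is an integer $m>0$ with the following property. For any polynomials $g_p\in\ZZ[\zeta_p][x+x^{-1}]$ there is a knot $K'$, with the same Alexander polynomial as $K$, such that
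$$
A^p_{K'}=A^p_K+m\,\frac{x^{p/2}-x^{-p/2}}{x^{1/2}-x^{-1/2}}\;g_p\qquad\text{for all }p\in\Pi .
$$
\end{theorem}
The fraction is $\delta$. It is monic in $u$, so the statement in the introduction follows. The hypothesis on $K$ says that $A_K$ and $\delta$ are coprime in $k[u]$. Equivalently, for every $i$ the ideal $(A_K,\delta^i)$ of $R[u]$ contains a positive integer.

The knot $K'$ is assembled from three kinds of pieces, which we construct first.

\subsection{Switches}
By a \emph{switch} we mean a tangle from $W\otimes W$ to $W$ that is obtained from $1_W\otimes w$ by tying knots with framing $0$ in bands, and whose value at every level has the form
\begin{equation}\label{e:switch}
1_W\otimes w+\xi\,(w\otimes1_W)+v\,\eta .
\end{equation}
Here $\eta:W\otimes W\to\CC$, and $\xi\in\cE\otimes_k\CC$ satisfies $\xi(\beta_1)=0$.

\begin{lemma}\label{l:switch}
Let $p\in\Pi$, $1\le l\le d-1$ and $a\in2m_0^2p^2R$. There is a switch with $\xi=a\,\sigma_{p-1-l}\,P_l$ at level $p$, and $\xi=0$ at the other levels.
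\end{lemma}
\begin{proof}
Let $c\in m_0R$. On $V\otimes V^*\otimes V$ consider the operators
$$
N=1\otimes m_0P_{p-1-l},\qquad S=c\,\Lambda_1\otimes1=c\kappa\,vw\otimes1 .
$$
Since $p-1-l>d$, we have $N^2=S^2=0$. Since $l\ne0$, \eqref{e:trace} gives $SNS=0$. By Theorem \ref{th:log}, the operators $1\pm N$ and $1\pm S$ are obtained by tying knots in bands, and these knots act trivially at the other levels. The same is then true of
$$
\begin{aligned}
F&=(1+N)(1+S)(1-N)\cdot(1-N)(1-S)(1+N)\\
&=1+2(NS-SN).
\end{aligned}
$$
Bend the third strand down on the right, that is, form $(1_W\otimes w)(F\otimes1_{V^*})$. The term $1$ becomes $1_W\otimes w$, and the term $SN$ factors through $v$. By \eqref{e:rot},
$$
NS=\frac{c\,m_0\,\kappa^2}{c_l\sigma_l}\,(P_l\otimes1)\,\iota\,(w\otimes1).
$$
Bending turns $\iota$ into $1_W$. So we obtain \eqref{e:switch} with
$$
\xi=2c\,m_0\,(c_{p-1}/c_l)\,\sigma_{p-1-l}\,P_l .
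$$
We have $P_l(\beta_1)=0$, and $c_{p-1}/c_l$ divides $c_{p-1}=\pm p^2$ in $R$. So a suitable $c$ gives the required $\xi$.
\end{proof}

\subsection{Fingers}
Take the $(1,1)$-tangle of $K$ and a framed arc from a point of it to the top boundary, ending to the left of the end of $K$. Push $K$ along the arc and cut off the tip. The result is a tangle from $V$ to $W\otimes V$, which we call a \emph{finger}. It can be regarded as the graph made of $K$, a vertex $\iota$ on $K$, and the arc colored by $W$. Its value is $(y\otimes1)\iota$ for a unique $y\in\cE\otimes_k\CC$ depending on $\lambda$. Let $\cY$ be the set of these $y$ at a fixed level.

A short straight finger gives $y=A_K\cdot1$. By tying framed knots in the arc we see that $\cY$ is closed under multiplication by elements of $\cZ$. If a finger is capped by $w$, it can be retracted, and we recover $K$.

\begin{lemma}\label{l:finger}
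Let $Y$ be the $R$-module spanned by the functions $y(\beta_3)$ of $\lambda$, for $y\in\cY$. Then $Y\supset m_1R[u]$ for some integer $m_1>0$.
\end{lemma}
\begin{proof}
Since $V$ is a summand of $L_3\otimes V$, there is a non-zero morphism $\pi:W\to L_3$. It satisfies $\pi y=y(\beta_3)\pi$. Slide $\pi$ down the arc of a finger. We see that $y(\beta_3)(\pi\otimes1)\iota$ is the value of the same graph with the vertex $(\pi\otimes1)\iota\ne0$ and with the arc colored by $L_3$.

For a framed link $\ell$ in the complement of $K$, colored by $L_3$, let $A(\ell)$ be the scalar by which $K\cup\ell$ acts on $V$. The twist of $L_3\otimes L_3^*\cong L_1\oplus L_3\oplus L_5$ has the eigenvalues $1,\zeta^2,\zeta^6$, and the last two differ from $1$. So the cup-cap on $L_3\otimes L_3^*$ is a polynomial in this twist with coefficients in $k$. Let $m_2\in\ZZ$ be a common denominator of the coefficients. Take a short finger, and join each component of $\ell$ to its arc by a band sum. If we twist these bands we get fingers. If we cut them we get back $\ell$ and the short finger. Hence
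\begin{equation}\label{e:links}
m_2^{\,i}\,A(\ell)\in Y\qquad\text{if $\ell$ has at most $i$ components.}
\end{equation}

For $r\ge1$, let $\ell_r$ be the closure, around a short segment of $K$, of the product of the $r-1$ standard generators of the braid group on $r$ strands. It has one component. Adding it to a link multiplies $A(\ell)$ by a scalar $f_r$. Evaluating on the highest weight vector of $V$ gives $f_r=\sum_{|i|\le r}\alpha_ix^i$, where $\alpha_i$ is the trace of the braid on the subspace of $L_3^{\otimes r}$ of weight $2i$. For generic $q$ these traces lie in $\ZZ[q^{\pm1}]$, they satisfy $\alpha_{-i}=\alpha_i$, and $\alpha_r$ is a power of $q$. The same therefore holds for our $q$. So $1,f_1,f_2,\dots$ is an $R$-basis of $R[u]$. By \eqref{e:links}, for each fixed $\ell$ the module $Y$ contains a positive integer multiple of $A(\ell)R[u]$.

The empty link gives $A(\ell)=A_K$. Next, present a Seifert surface of $K$ as a disc with $2g$ bands. Since $t^2-1$ generates $\cE$, a $k$-linear combination of parallel $L_3$-colored rings around a band acts as $\Lambda_1=\kappa\,vw$. Cutting all the bands leaves the unknot, and the writhe is unchanged. So $\kappa^{2g}=c_{p-1}^g\delta^{2g}$ is a $k$-linear combination of finitely many $A(\ell)$. Hence $Y$ contains a positive integer multiple of the ideal $(A_K,\delta^{2g})$, and this ideal contains a positive integer.
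\end{proof}

\subsection{The closing band}
\begin{lemma}\label{l:close}
There is a knot with framing $0$ whose element $\psi\in\cZ$ satisfies, at every level,
$$
\psi_{p-1}=0,\qquad \psi_1\ne0,\qquad\psi_j\ne0\quad(d\le j\le p-2).
$$
\end{lemma}
\begin{proof}
Choose $r\equiv2\pmod M$ prime to $Mm_0$, and let $T$ be the $(r,Mm_0)$ torus knot. By Lemma \ref{l:torus}, the values of $z(T)$ at the double roots are $\beta_n/\beta_1$. These are units of $R$, because $p$ is odd. The value at $-2$ is congruent to $\pm r/[r]$ modulo $m_0$, and $[r]$ is a unit. Every maximal ideal of $\cE_R$ contains some $t-\beta_n$, so $z(T)$ is a unit of the finite ring $(\cE_R/m_0\cE_R)^\Pi$. Hence some positive power $z=z(T)^i$ lies in $1+m_0\cE_R^\Pi$.

The element $z$ is invertible in $\cE^\Pi$, so $z\cdot m_0\cI_R^\Pi$ has full rank in $\cI^\Pi$. Choose $h\in m_0\cI_R^\Pi$ such that the coordinates $d,\dots,p-2$ of $\psi=z(1+h)$ are non-zero at every level. The coordinate $\psi_{p-1}$ lies in $m_0R$, and $z\Lambda_1=\Lambda_1=P_{p-1}$. So we can make $\psi_{p-1}=0$ by adding an element of $m_0R\Lambda_1$ to $h$ at each level. This does not change the other coordinates. By Theorem \ref{th:log}, $\psi$ comes from a knot with framing $0$. Finally,
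$$
1+(\beta_3-\beta_1)\psi_1=\psi(\beta_3)=(\beta_3/\beta_1)^i\ne1 .\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Take switches $F_1,\dots,F_r$ with elements $\xi_1,\dots,\xi_r$, fingers with values $y_1,\dots,y_r$, and $h\in m_0\cI_R^\Pi$. Make the $r$ arcs disjoint, and push out all the fingers from one copy of $K$. This gives a tangle $\Gamma:V\to W^{\otimes r}\otimes V$. Compose the switches to get
$$
G=F_r\,(F_{r-1}\otimes1_W)\cdots(F_1\otimes1_W^{\otimes(r-1)}):\ W\otimes W^{\otimes r}\to W .
$$
Let $K'$ be the $(1,1)$-tangle
$$
(w\otimes1)(1\otimes\psi)\ (G\otimes1_V)\ (1_W\otimes\Gamma)\ ((1+h)\otimes1)\,\iota,
$$
where $\psi$ and $1+h$ stand for the knots of Lemma \ref{l:close} and Theorem \ref{th:log}, tied in the respective bands. Suppose that we untie these two knots and the knots in the switches. Then $G$ becomes $1_W\otimes w^{\otimes r}$, the fingers retract, and we obtain $K$. So $K'$ is a knot with framing $0$, obtained from $K$ by untwisted satellite operations of winding number $0$. Such operations preserve the Alexander polynomial.

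We compute $A_{K'}$ at a level $p$. Since $w\xi_i=0$ and $wv=0$, \eqref{e:switch} gives $wF_i=w\otimes w$. By induction on $r$,
$$
G=1_W\otimes w^{\otimes r}+\sum_{i=1}^r\xi_i\,\bigl(w^{\otimes i}\otimes1_W\otimes w^{\otimes(r-i)}\bigr)+v\,\eta
$$
for some morphism $\eta$. No term contains two of the $\xi_i$. The last term contributes nothing to $A_{K'}$, by \eqref{e:trace} and $\psi_{p-1}=0$. In the $i$-th term of the sum, all the fingers except the $i$-th are capped and retract. The band carrying $1+h$ is also capped, and gives the factor $(1+h)(\beta_1)=1$. Since $\langle\psi,1\rangle=1$, we obtain
\begin{equation}\label{e:sum}
A_{K'}-A_K=A_K\,\langle\psi,h\rangle+\sum_{i=1}^r\langle\psi,\xi_i\,y_i\rangle .
\end{equation}

Let $\cM$ be the set of all values of the right side of \eqref{e:sum}, where $r$, $h$ and the fingers are arbitrary and the switches are those of Lemma \ref{l:switch} for the level $p$. It is an $R$-module. The components of $h$ at different levels are independent, and these switches contribute nothing at the other levels. So elements of the modules $\cM$ for the different levels can be realized by one knot $K'$. Call a set of polynomials \emph{attained} if one positive integer multiplies all of it into $\cM$. It remains to show that $\delta R[u]$ is attained.

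Taking $h\in m_0RP_j$, we see from Lemmas \ref{l:pairing} and \ref{l:close} that
\begin{equation}\label{e:low}
A_K\,\sigma_j\qquad(d\le j\le p-2)
\end{equation}
is attained. By Lemma \ref{l:span}(3), any fixed $z\in\cE$ is a $k$-linear combination of elements coming from $\cZ$, and $\cY$ is closed under multiplication by these. So for fixed $z$ and $1\le l\le d-1$, the set
\begin{equation}\label{e:set}
\{\,\sigma_{p-1-l}\,\langle\psi,z\,P_l\,y\rangle\mid y\in\cY\,\}
\end{equation}
is attained.

First take $y=A_K\cdot1$ and $z=P_j/P_l$ in \eqref{e:set}. This shows that
\begin{equation}\label{e:mid}
A_K\,\sigma_{p-1-l}\,\sigma_j\qquad(j=l=1,\ \text{ or }\ 1\le l<d\le j\le p-2)
\end{equation}
is attained. Here $j-l$ takes every value from $0$ to $p-3$. So the factors of $A_K$ in \eqref{e:low} and \eqref{e:mid} include a monic multiple of $\delta$ of each degree from $d$ to $2p-4$.

Next take $l=1$ and $z=\Lambda_3$ in \eqref{e:set}. We have $\Lambda_3P_1y=(\beta_3-\beta_1)\,y(\beta_3)\,\Lambda_3$. By \eqref{e:Lambda} and Lemma \ref{l:close}, $\langle\psi,\Lambda_3\rangle$ is a non-zero constant multiple of $\sigma_{p-2}$. So Lemma \ref{l:finger} shows that $\sigma_{p-2}^2R[u]$ is attained.

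The polynomial $\sigma_{p-2}^2$ is a monic multiple of $\delta$ of degree $2p-4$. Hence $\sigma_{p-2}^2R[u]$ and the monic polynomials found above span $\delta R[u]$ over $R$. It follows that the ideal
$$
A_K\,\delta\,R[u]+\sigma_{p-2}^2\,R[u]
$$
is attained. Since $\sigma_{p-2}^2$ divides $\delta^4$, this ideal contains $\delta\cdot(A_K,\delta^3)$, and so it contains a positive integer multiple of $\delta$. Therefore $\delta R[u]$ is attained. \hfill$\square$

\end{document}
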